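\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\dif}{\mathsf{d}}
\newcommand{\pa}{\partial}

\begin{document}

\title{Circle patterns without interstices and spherical conical metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nie proved that an ideal circle pattern with non-obtuse angles on a spherical conical surface is determined by the total geodesic curvatures of its circles, and he found their possible values. We extend this to angles in $(0,\pi)$ and to non-ideal patterns without interstices. For simplicial patterns we find exactly the angles for which the full statement holds. For arbitrary angles, existence still holds, and every Delaunay pattern is determined by its Gauss image and its curvatures. Uniqueness fails for tangency packings.
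\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}
Let $S$ be a closed surface and $\G$ a graph on $S$ whose faces are open disks. Write $\V,\E,\F$ for its vertices, edges and faces, and give each edge a weight $\theta_e\in(0,\pi)$. A circle pattern modeled on $\G$ has one disk $D_f$ for each face, and the disks on the two sides of $e$ overlap in a bigon of angle $\theta_e$. Around a vertex, the circles may pass through a common point, the disks may overlap in a polygon, or they may leave an interstice. The three cases correspond to the \emph{ideal}, \emph{finite} and \emph{hyperideal} vertices of a hyperbolic polyhedron.

We consider patterns on spherical surfaces with cone points allowed at the centers of the disks and at the ideal vertices (see \S\ref{sec_patterns}). If $D_f$ has radius $r_f$ and cone angle $\alpha_f$, its boundary has total geodesic curvature $T_f=\alpha_f\cos r_f$. Nie discovered that this quantity plays the role which the cone angle has in the hyperbolic theorem of Bobenko and Springborn \cite{BS}. Let $\E(\F')$ be the set of edges incident with some face in $\F'\subset\F$.

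\begin{theorem*}[\cite{Nie}]
Suppose that all vertices are ideal and all $\theta_e\le\frac\pi2$. Then $(\hat T_f)\in(0,\infty)^\F$ is the system of total geodesic curvatures of a pattern with radii less than $\frac\pi2$ if and only if $\sum_{f\in\F'}\hat T_f<\sum_{e\in\E(\F')}2\theta_e$ for all nonempty $\F'\subset\F$. The pattern is then unique.
\end{theorem*}

This has since been reproved by a curvature flow \cite{GHZ} and by Perron's method \cite{LHQS}, and extended to disks of radius $\frac\pi2$ \cite{HLSZ}. Flows on infinite graphs are studied in \cite{LLY}, where the case of obtuse angles is raised as a question. All these results concern ideal patterns with non-obtuse angles. We remove both restrictions on closed surfaces.

Choose a set $\V_0\subset\V$ of trivalent vertices to be finite, and let the other vertices, of any valence, be ideal. The weights at each $v\in\V_0$ must be the dihedral angles of a trihedral cone:
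\begin{equation}\label{eq_finite}
\epsilon_v:=\theta_1+\theta_2+\theta_3-\pi>0,\qquad \theta_i+\theta_j<\pi+\theta_l\quad(\{i,j,l\}=\{1,2,3\}).
\end{equation}
To the corner between the edges $i$ and $j$ we attach the face angle $\gamma\in(0,\pi)$ of this cone, given by
$$
\cos\gamma=\frac{\cos\theta_l+\cos\theta_i\cos\theta_j}{\sin\theta_i\sin\theta_j}.
$$
Corners at ideal vertices get $\gamma=0$. The relevant condition on the weights is
\begin{equation}\label{eq_A}\tag{A}
\gamma+\bar\gamma\le\pi\quad\text{for the two corners at the ends of each side of each edge.}
\end{equation}
Let $\V_0(\F')$ be the set of finite vertices incident with some face in $\F'$, and put
$$
\rho(\F'):=\sum_{e\in\E(\F')}2\theta_e-\sum_{v\in\V_0(\F')}\epsilon_v .
$$

\begin{theorem}\label{thm_main}
Let $\G$, $(\theta_e)\in(0,\pi)^\E$ and $\V_0$ be as above, and consider patterns with radii in $(0,\frac\pi2]$.
\begin{enumerate}[label=(\roman*)]
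\item\label{item_exist} If $(\hat T_f)\in[0,\infty)^\F$ satisfies
\begin{equation}\label{eq_ineq}
\sum_{f\in\F'}\hat T_f<\rho(\F')\quad\text{for all nonempty }\F'\subset\F,
\end{equation}
then there is a pattern with $T_f=\hat T_f$ for all $f$.
\item\label{item_unique} If \eqref{eq_A} holds, then \eqref{eq_ineq} is also necessary, and the pattern is unique.
\item\label{item_sharp} Suppose that no face is adjacent to itself and no two faces share more than one edge. If \eqref{eq_A} fails, then both conclusions of \ref{item_unique} fail: some pattern violates \eqref{eq_ineq}, and two different patterns have the same total geodesic curvatures.
\end{enumerate}
\end{theorem}

Condition \eqref{eq_A} is vacuous when $\V_0=\emptyset$, so Nie's theorem holds for all weights in $(0,\pi)$. This is the easy part of the extension, since his computations on bigons already allow obtuse angles. The main point is the finite vertices. Here \eqref{eq_A} holds if the weights at these vertices are non-obtuse, and more generally if they satisfy Zhou's condition $\cos\theta_l+\cos\theta_i\cos\theta_j\ge0$ (see \cite{Zhou,Xu}). When $\V_0=\V$, \eqref{eq_ineq} is the system of inequalities that Thurston \cite{Thurston} found for cone angles in hyperbolic geometry.

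Without \eqref{eq_A}, uniqueness is restored by restricting to Delaunay patterns, and we can then allow finite vertices of any valence. Following Rivin and Hodgson \cite{RH}, we replace the weighted graph by the \emph{Gauss image}. This is an auxiliary spherical surface, which is determined by the weighted graph and $\V_0$ when the finite vertices are trivalent.

\begin{theorem}\label{thm_rigid}
Consider two Delaunay patterns without interstices, with radii in $(0,\frac\pi2]$ and the same Gauss image. Their graphs may differ, and their weights and valences are arbitrary. If $T_f\le\tilde T_f$ for all $f$, then $r_f\ge\tilde r_f$ for all $f$. If $T_f=\tilde T_f$ for all $f$, then there is an isometry of the two spherical surfaces which matches the disks.
\end{theorem}

In \S\ref{sec_examples} we show that uniqueness fails if one allows interstices, if one allows radii larger than $\frac\pi2$, or if one fixes only the weighted graph in place of the Gauss image. One question is left open: when \eqref{eq_A} fails, we do not determine which systems $(T_f)$ come from Delaunay patterns.

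We realize each cell of a pattern as the base of a pyramid in $\Sp^3$. This reduces the behavior of $T_f$ to an inequality for spherical triangles, which takes the place of the monotonicity of the area of a bigon in \cite{Nie}. Uniqueness then follows from a maximum principle, as in \cite{Thurston,LHQS}. The idea of varying a convex polyhedral object with cone singularities over a fixed Gauss image is due to Fillastre and Izmestiev \cite{FI}, who used it for hyperbolic cusps.

\section{Circle patterns and spherical pyramids}\label{sec_patterns}
Put $\theta'_e=\pi-\theta_e$ and $k_f=\cot r_f$. Corners, ends of edges and sides of edges are counted with multiplicity, so loops and multiple edges need no separate treatment. In this section finite vertices may have any valence $\ge3$.

For an edge $e$ between faces $f$ and $f'$, let $\Lambda_e$ be the spherical triangle $No_fo_{f'}$ with $|No_f|=r_f$, $|No_{f'}|=r_{f'}$ and angle $\theta'_e$ at $N$. The disks of radii $r_f,r_{f'}$ about $o_f,o_{f'}$ overlap in a bigon of angle $\theta_e$. We call $o_fo_{f'}$ the \emph{base} of $\Lambda_e$. By the cotangent formula, the angle $a$ of $\Lambda_e$ at $o_f$ satisfies
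\begin{equation}\label{eq_slope}
\cot a=\varphi\sin r_f,\qquad\text{where }\ \varphi:=\frac{k_{f'}+k_f\cos\theta_e}{\sin\theta_e}.
\end{equation}

We attach a cell $C_v$ to each vertex $v$. If $v$ is ideal, $C_v$ is obtained by gluing the triangles $\Lambda_e$ of the edges at $v$ cyclically around $N$.

If $v$ is finite, we need two pieces of data, taken up to the action of $O(3)$:
\begin{itemize}
\item a convex polygon $\Delta_v$ in an open hemisphere of $\Sp^2$, with all angles less than $\pi$, whose vertices $n_i$ and sides correspond in cyclic order to the corners and edges at $v$, the side corresponding to $e$ having length $\theta'_e$;
\item a vector $x_v\in\R^3$ with $\langle x_v,n_i\rangle=k_{f_i}$, where $f_i$ is the face containing the $i$th corner.
\end{itemize}
Then $C_v$ is the radial projection of $\{(y,\langle x_v,y\rangle)\mid y\in\Delta_v\}$ to $\Sp^3\subset\R^3\times\R$. It is a convex polygon in a great $2$-sphere, with vertices $o_i=(\sin r_{f_i}\,n_i,\cos r_{f_i})$. It is the base of a pyramid with apex $N=(0,1)$, whose lateral faces are the triangles $\Lambda_e$ and whose link at $N$ is $\Delta_v$.

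The disks leave no interstice in $C_v$. Indeed, if $z=\sum t_io_i\in C_v$ with $t_i\ge0$, then $\sum t_i\langle z-N,o_i\rangle=1-\langle N,z\rangle>0$. Hence $\langle z,o_i\rangle>\cos r_{f_i}$ for some $i$.

\begin{definition}
A \emph{circle pattern without interstices}, or simply a \emph{pattern}, consists of radii $r_f\in(0,\frac\pi2]$ together with a pair $(\Delta_v,x_v)$ for each finite vertex. Its spherical conical metric on $S$ is obtained by gluing the cells $C_v$ along the bases of the $\Lambda_e$, in the way dual to $\G$. The cone angle at $o_f$ is denoted by $\alpha_f$, and $D_f$ is the disk of radius $r_f$ and cone angle $\alpha_f$ centered at $o_f$. We put $\ell_f=\alpha_f\sin r_f>0$ and $T_f=k_f\ell_f=\alpha_f\cos r_f$.
\end{definition}

When all vertices are ideal, this is the gluing of quadrilaterals used in \cite{BS,Nie}. As always with obtuse weights, a disk may reach past another cone point, in which case it is regarded as an abstract conical disk.

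At a trivalent finite vertex, $\Delta_v$ exists exactly when \eqref{eq_finite} holds. It is then unique, its angles are the numbers $\pi-\gamma$, and $x_v$ exists uniquely for any radii. The cell $C_v$ is the triangle of centers in Thurston's construction \cite{Thurston}. So the patterns of Theorem \ref{thm_main} are parametrized by $k=(k_f)\in[0,\infty)^\F$. In that setting the construction also makes sense for radii in $(0,\pi)$, and it defines a smooth map $T:\R^\F\to\R^\F$.

To each end $v$ of an edge $e$ we attach an angle $\delta\in[0,\pi)$. It is the dihedral angle of the pyramid between $C_v$ and $\Lambda_e$ if $v$ is finite, and it is $0$ if $v$ is ideal.

\begin{definition}
A pattern is \emph{Delaunay} if $\delta+\bar\delta\le\pi$ for the two ends of every edge, or equivalently if
$$
w_e:=\cos\delta+\cos\bar\delta\ge0\quad\text{for all }e\in\E.
$$
For an ideal vertex $v$, let $\Delta_v$ be a hemisphere with a cone point at its pole, whose boundary consists of arcs of lengths $\theta'_e$. The \emph{Gauss image} is the surface obtained by gluing all the $\Delta_v$ in the way dual to $\G$. Its vertices $n_f$ $(f\in\F)$ and its hemispheres are part of the data, but its subdivision into polygons is not.
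\end{definition}

An edge with an ideal end has $w_e>0$, so ideal patterns are Delaunay. The model example is a convex polyhedron of finite volume in $\mathbb H^3$ seen from an interior point, where $k_f$ is the hyperbolic sine of the distance to the plane of $f$.

Let $X$ be the complement of the open hemispheres in the Gauss image, and let $e^*\subset X$ be the arc dual to $e$. We define a continuous function $u$ on $X$ with $u(n_f)=k_f$ as follows. On each polygon $\Delta_v$ it is $\langle x_v,\cdot\rangle$, and along each arc $e^*$ it solves $u''+u=0$. The number $\varphi$ in \eqref{eq_slope} is the derivative of $u$ at $n_f$ along $e^*$.

The Gauss image and $u$ determine the metric of the pattern. Indeed, over $X$ this metric is $\dif r^2+\sin^2r\,g$, where $\cot r=u$ and $g$ is the metric of the Gauss image. The ideal cells depend only on the radii and on the boundaries of the hemispheres.

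\section{A monotone function on the space of stars}\label{sec_stars}
A \emph{star} is a cyclic sequence of rays, with an angle $A_j\in(0,\pi]$ between the rays $j$ and $j+1$. Given $k=\cot r\in\R$ with $r\in(0,\pi)$, and a real \emph{slope} $\varphi_j$ on each ray, define $a_j\in(0,\pi)$ by $\cot a_j=\varphi_j\sin r$.

If $A_j<\pi$, take the spherical triangle with sides $a_j,a_{j+1}$ enclosing the angle $A_j$. Let $\alpha_j$ be its third side, and let $\delta_j^+$ and $\delta_{j+1}^-$ be the angles which this side makes with $a_j$ and $a_{j+1}$. If $A_j=\pi$, put $\alpha_j=a_j+a_{j+1}$ and $\delta_j^+=\delta_{j+1}^-=0$. Set
$$
\tau(k,\varphi):=\cos r\sum_j\alpha_j,\qquad w_j:=\cos\delta_j^++\cos\delta_j^-.
$$

A pattern has a star at each face $f$. Its rays are the arcs $e^*$ issuing from $n_f$, its angles are those of the cells $\Delta_v$, and its slopes are given by \eqref{eq_slope}. At a finite corner, the triangle above is the link of $o_f$ in the pyramid. Therefore
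$$
T_f=\tau(k_f,\varphi),\qquad w_j=w_e\ \text{ if the ray $j$ runs along $e^*$}.
$$

\begin{lemma}\label{lem_star}
Let $\mathcal E=k\frac{\pa}{\pa k}+\sum_j\varphi_j\frac{\pa}{\pa\varphi_j}$. Then
$$
\frac{\pa\tau}{\pa\varphi_j}=-k\,w_j\sin^2r\sin^2a_j,\qquad \mathcal E\tau=k\beta,
$$
where
$$
\beta:=\sin^3r\sum_j\big(\alpha_j-w_j\sin a_j\cos a_j\big)\quad\text{satisfies}\quad 0<\beta<2\sin^3r\sum_j\alpha_j.
$$
\end{lemma}

\begin{proof}
Differentiating the cosine law gives $\dif\alpha_j=\cos\delta_j^+\dif a_j+\cos\delta_{j+1}^-\dif a_{j+1}$, and this also holds when $A_j=\pi$. Hence $\dif\sum\alpha_j=\sum w_j\dif a_j$. The first formula follows, since $\pa a_j/\pa\varphi_j=-\sin r\sin^2a_j$ and $\cos r=k\sin r$.

From $\sin r=(1+k^2)^{-1/2}$ we get $\mathcal E\sin r=-\sin r\cos^2r$. Consequently
$$
\mathcal E\cos r=\cos r\sin^2r,\qquad\mathcal Ea_j=-\sin a_j\cos a_j\sin^2r,
$$
which gives the second formula.

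For the bounds on $\beta$, it suffices to prove that for each $j$,
\begin{equation}\label{eq_key}
\big|\cos\delta_j^+\sin a_j\cos a_j+\cos\delta_{j+1}^-\sin a_{j+1}\cos a_{j+1}\big|\le|\sin\alpha_j|<\alpha_j.
\end{equation}
If $A_j=\pi$, the sum on the left is $\sin\alpha_j\cos(a_j-a_{j+1})$. Otherwise, place the side $\alpha_j$ on the equator, from $(1,0,0)$ to $(\cos\alpha_j,\sin\alpha_j,0)$. Write the opposite vertex as $(p\cos b,p\sin b,\sqrt{1-p^2})$ with $0\le p<1$. Then
\begin{align*}
\cos a_j&=p\cos b,& \cos\delta_j^+\sin a_j&=p\sin b,\\
\cos a_{j+1}&=p\cos(\alpha_j-b),& \cos\delta_{j+1}^-\sin a_{j+1}&=p\sin(\alpha_j-b).
\end{align*}
So the sum in \eqref{eq_key} equals $p^2\sin\alpha_j\cos(2b-\alpha_j)$.
\end{proof}

Next we examine the sign of $w_j$. It is positive if $A_{j-1}$ or $A_j$ equals $\pi$. Otherwise the cotangent formula gives
\begin{equation}\label{eq_nu}
\cot\delta_j^\pm=\nu_j^\pm\sin r\sin a_j,\qquad
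\nu_j^+:=\frac{\varphi_{j+1}-\varphi_j\cos A_j}{\sin A_j},\quad
\nu_j^-:=\frac{\varphi_{j-1}-\varphi_j\cos A_{j-1}}{\sin A_{j-1}},
\end{equation}
so $w_j$ has the sign of $\nu_j^++\nu_j^-$. Thus the slope systems with all $w_j\ge0$ form a convex cone $\mathcal C$ which does not depend on $k$.

In a pattern, $\nu_j^\pm=\langle x_v,m\rangle$, where $\Delta_v$ is the polygon on the relevant side of $e^*$ and $m$ is its inward unit normal along $e^*$. Unfold the two polygons adjacent to $e^*$ into $\Sp^2$ and extend $u$ homogeneously of degree one. We see that $w_e\ge0$ if and only if this extension is convex across $e^*$.

\begin{lemma}\label{lem_monotone}
Let $k>0$. If $\varphi,\psi\in\mathcal C$ and $\varphi_j\le\psi_j$ for all $j$, then $\tau(k,\varphi)\ge\tau(k,\psi)$. If $\lambda>1$, then $\tau(\lambda k,\lambda\varphi)>\tau(k,\varphi)$ for every $\varphi$.
\end{lemma}

\begin{proof}
Integrate the first formula of Lemma \ref{lem_star} along the segment from $\varphi$ to $\psi$, which lies in $\mathcal C$. Integrate the second along the ray through $(k,\varphi)$.
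\end{proof}

\begin{lemma}\label{lem_jacobian}
In the setting of Theorem \ref{thm_main}, for all $k\in\R^\F$,
\begin{equation}\label{eq_dT}
\dif T_f=\beta_f\,\dif k_f+\sum_{e}c_e\,(k_{f'}\dif k_f-k_f\dif k_{f'}).
\end{equation}
Here $e$ runs over the sides of $f$, $f'$ is the face across $e$, $\beta_f>0$ is the number $\beta$ of the star at $f$, and
$$
c_e:=\frac{w_eh_e^2}{\sin\theta_e},\qquad
h_e:=\sin r_f\sin a=\frac{\sin\theta_e}{\sqrt{\sin^2\theta_e+k_f^2+k_{f'}^2+2k_fk_{f'}\cos\theta_e}},
$$
with $a$ as in \eqref{eq_slope}. In particular $c_e$ is the same for both sides of $e$.
\end{lemma}

\begin{proof}
The expression for $h_e$ follows from $h_e^{-2}=1+k_f^2+\varphi^2$. Regard $k_f$ and the values $k_{f'}$ across the sides of $f$ as independent variables. By \eqref{eq_slope} and Lemma \ref{lem_star}, $\pa T_f/\pa k_{f'}=-k_fc_e$. Since the slopes are linear in these variables,
$$
k_f\frac{\pa T_f}{\pa k_f}-\sum_ek_{f'}k_fc_e=\mathcal E\tau=k_f\beta_f.
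$$
This proves \eqref{eq_dT} where $k_f\ne0$, hence everywhere by continuity.
\end{proof}

\begin{remark}
In the variables $K_f=\log k_f$, the Jacobian matrix \eqref{eq_dT} is symmetric, and it is positive definite at Delaunay patterns. So the convex function of \cite{Nie} has an extension to the present setting. We do not use it, because the Delaunay condition is linear in the $k_f$ and not in the $K_f$.
\end{remark}

\section{Proof of Theorem \ref{thm_rigid}}
Identify the two Gauss images, and let $u,\tilde u$ be the functions on $X$ given by the two patterns. We claim that for $\lambda>0$,
\begin{equation}\label{eq_hull}
k_f\le\lambda\tilde k_f\ \text{ for all }f\quad\Longrightarrow\quad u\le\lambda\tilde u\ \text{ on }X.
\end{equation}
An arc with hemispheres on both sides belongs to both patterns and has length less than $\pi$, so the inequality holds on it. Now let $\tilde\Delta\subset\Sp^2$ be a polygon of the second pattern. Pull $u$ back to $\tilde\Delta$ and extend it homogeneously to the convex cone over $\tilde\Delta$. The interior of $\tilde\Delta$ contains no point $n_f$ and meets no hemisphere. As the first pattern is Delaunay, the extension is locally convex in the interior of the cone. Being continuous, it is convex on the whole cone. The function $\lambda\tilde u$ is linear on this cone and dominates $u$ on its extreme rays, hence everywhere. This proves \eqref{eq_hull}.

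Assume that $T_f\le\tilde T_f$ for all $f$, but that $k_f>\tilde k_f$ for some $f$. If $\tilde k_f=0$, then $T_f=0$ and so $k_f=0$. Hence there is a least $\lambda$ with $k\le\lambda\tilde k$. We have $\lambda>1$, and $k_f=\lambda\tilde k_f>0$ for some face $f$, which we now fix.

Form the star at $n_f$ consisting of the rays of both patterns. Let $\varphi$ and $\tilde\varphi$ be the derivatives of $u$ and $\tilde u$ along its rays. For either pattern, the additional rays lie inside angles $A_j<\pi$, because the hemispheres are the same.

Inserting these rays does not affect $\tau$ or the Delaunay inequalities. Indeed, inside such an angle, the slope in the direction making an angle $\xi$ with the ray $j$ is $\varphi_j\cos\xi+\nu_j^+\sin\xi$. The equation $\cot a=\sin r\,(\varphi_j\cos\xi+\nu_j^+\sin\xi)$ describes a great circle in polar coordinates $(a,\xi)$, namely the one containing the side $\alpha_j$. So an additional ray merely cuts the triangle with sides $a_j,a_{j+1},\alpha_j$ in two. It has $w=0$, and it changes neither $\tau$ nor the other numbers $w_j$.

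Thus, for the common star, $\varphi,\tilde\varphi\in\mathcal C$, $T_f=\tau(k_f,\varphi)$ and $\tilde T_f=\tau(\tilde k_f,\tilde\varphi)$. By \eqref{eq_hull} we have $u\le\lambda\tilde u$ with equality at $n_f$, so $\varphi_j\le\lambda\tilde\varphi_j$ for all $j$. Lemma \ref{lem_monotone} now gives
$$
T_f=\tau(\lambda\tilde k_f,\varphi)\ \ge\ \tau(\lambda\tilde k_f,\lambda\tilde\varphi)\ >\ \tau(\tilde k_f,\tilde\varphi)=\tilde T_f,
$$
a contradiction. Hence $k\le\tilde k$, that is, $r_f\ge\tilde r_f$ for all $f$.

If $T=\tilde T$, we get $k=\tilde k$ by symmetry, and then $u=\tilde u$ by \eqref{eq_hull}. As noted in \S\ref{sec_patterns}, $u$ determines the metric. \qed

\section{Proof of Theorem \ref{thm_main}}
We first compute the limit of the curvatures when some disks shrink to points. This does not require \eqref{eq_A}.

\begin{lemma}\label{lem_limit}
Along a sequence in $[0,\infty)^\F$, suppose that $k_f\to\infty$ for $f\in\F'$ and that the other $k_f$ stay bounded. Then $\sum_{f\in\F'}T_f\to\rho(\F')$.
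\end{lemma}

\begin{proof}
It suffices to treat subsequences along which all radii converge. Since $\cos r_f\to1$ for $f\in\F'$, we need the limit of $\sum_{f\in\F'}\alpha_f$, which we compute cell by cell.

Let $e$ lie between $f\in\F'$ and $f'$. If $f'\notin\F'$, the angle of $\Lambda_e$ at $o_f$ tends to $\theta_e$ by \eqref{eq_slope}. If $f'\in\F'$, then $\Lambda_e$ shrinks to a point, and the sum of its two base angles tends to $\theta_e$. So an ideal cell contributes $\theta_e$ for each end at $v$ of an edge $e\in\E(\F')$.

Now let $v\in\V_0(\F')$, with weights $\theta_1,\theta_2,\theta_3$. Suppose first that exactly one corner at $v$ lies in $\F'$, say the one between the edges $2$ and $3$. Let $A$ be the corresponding angle of $\Delta_v$. The cosine of the corresponding angle of $C_v$ tends to
$$
\cos\theta_2\cos\theta_3+\sin\theta_2\sin\theta_3\cos A=\cos\theta_1',
$$
by the cosine law in $\Delta_v$. So the contribution is $\pi-\theta_1=\theta_2+\theta_3-\epsilon_v$.

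If exactly two corners lie in $\F'$, one side of $C_v$ tends to $0$ and the other two tend to a common limit in $(0,\frac\pi2]$. The third angle and the area then tend to $0$. If all three corners lie in $\F'$, then $C_v$ shrinks to a point. In both cases the contribution is $\pi=\theta_1+\theta_2+\theta_3-\epsilon_v$. Since each edge has two ends, the total is $\rho(\F')$.
\end{proof}

\begin{proof}[Proof of \ref{item_exist}]
The set $\{k\in[0,\infty)^\F\mid T_f(k)\le\hat T_f\text{ for all }f\}$ is bounded. Otherwise it would contain a sequence as in Lemma \ref{lem_limit} with $\F'\ne\emptyset$, contradicting \eqref{eq_ineq}. Choose $R$ with $\|k\|_\infty<R$ on this set, and put
$$
\Phi(k):=\big(\hat T_f/\ell_f(k)\big)_{f\in\F},\qquad s(k):=\frac{R}{\max\{R,\|\Phi(k)\|_\infty\}}\in(0,1].
$$
The continuous map $k\mapsto s(k)\Phi(k)$ sends $[0,R]^\F$ to itself, so it has a fixed point $k$ by Brouwer's theorem. At this point $T(k)=s(k)\hat T$, whence $\|k\|_\infty<R$. But $s(k)<1$ would give $\|k\|_\infty=R$. Therefore $T(k)=\hat T$.
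\end{proof}

For the other two statements, consider an edge $e$ between the faces $1$ and $2$, with both ends $v,\bar v$ finite. Let $3$ be the third face at $v$, and let $\gamma_1,\gamma_2$ be the face angles at $v$ in the faces $1,2$. We use bars for the same objects at $\bar v$.

The normal derivative $\nu$ of $u$ into $\Delta_v$ is a linear function of $k_1,k_2,k_3$. Computing it in the star of the face $1$ by \eqref{eq_slope} and \eqref{eq_nu}, we find that $k_3$ has a positive coefficient $b$ and that $k_2$ has the coefficient $\cot\gamma_1/\sin\theta_e$. Computing it in the star of the face $2$ gives the coefficient of $k_1$. Hence
\begin{equation}\label{eq_delta}
\cot\delta=h_e\Big(bk_3+\frac{k_1\cot\gamma_2+k_2\cot\gamma_1}{\sin\theta_e}\Big),\qquad
\cot\bar\delta=h_e\Big(\bar bk_{\bar3}+\frac{k_1\cot\bar\gamma_2+k_2\cot\bar\gamma_1}{\sin\theta_e}\Big).
\end{equation}
Note that $\cot\gamma_i+\cot\bar\gamma_i\ge0$ if and only if $\gamma_i+\bar\gamma_i\le\pi$.

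\begin{proof}[Proof of \ref{item_unique}]
By \eqref{eq_A} and \eqref{eq_delta}, every $k\in[0,\infty)^\F$ gives a Delaunay pattern. These patterns all have the same Gauss image, so uniqueness follows from Theorem \ref{thm_rigid}.

Let $\F'\ne\emptyset$ and sum \eqref{eq_dT} over $\F'$. The terms from edges with both sides in $\F'$ cancel, so for $f\in\F'$,
$$
\frac{\pa}{\pa k_f}\sum_{f''\in\F'}T_{f''}=\beta_f+\sum_{e:\,f'\notin\F'}c_ek_{f'}>0,
$$
where $e$ runs over sides of $f$. Increase the $k_f$ with $f\in\F'$ to infinity, keeping the others fixed. Then $\sum_{\F'}T_f$ increases strictly, and it tends to $\rho(\F')$ by Lemma \ref{lem_limit}. This proves \eqref{eq_ineq}.
\end{proof}

To disprove uniqueness, here and in \S\ref{sec_examples}, we use the following standard fact. A continuous injective map from a connected open subset of $\R^n$ to $\R^n$ has constant local degree. So \emph{a $C^1$ map on such a set whose Jacobian determinant takes both signs is not injective}.

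\begin{proof}[Proof of \ref{item_sharp}]
Suppose that $\gamma_1+\bar\gamma_1>\pi$ at an edge $e$. Both ends of $e$ are then finite. By the hypothesis on $\G$, the faces $1,2$ are distinct, they share only $e$, and $3,\bar3\notin\{1,2\}$. Choose $s_0>0$ with
$$
s(\cot\gamma_2+\cot\bar\gamma_2)+\cot\gamma_1+\cot\bar\gamma_1<0\quad\text{for }s\in[0,s_0].
$$
Put $k_1=st$, $k_2=t$, and $k_f=0$ for all other $f$. As $t\to\infty$, $th_e$ converges uniformly on $[0,s_0]$ to a positive function. By \eqref{eq_delta}, $\cot\delta$ and $\cot\bar\delta$ converge uniformly to continuous functions with negative sum. So there is $\kappa>0$ with $t^2c_e\le-\kappa$ for all $s\in[0,s_0]$ and all large $t$.

By \eqref{eq_dT}, $\pa T_2/\pa s=-t^2c_e\ge\kappa$. At $s=0$ we have $T_2\to\rho(\{2\})$ by Lemma \ref{lem_limit}. Hence $T_2>\rho(\{2\})$ at $s=s_0$ for large $t$, which violates \eqref{eq_ineq}.

At the same point, $\dif T_f=\ell_f\dif k_f$ for $f\ne1,2$. So the Jacobian determinant of $T$ has the sign of
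$$
\det\begin{pmatrix}\beta_1+c_ek_2&-c_ek_1\\-c_ek_2&\beta_2+c_ek_1\end{pmatrix}
=\beta_1(\beta_2+c_ek_1)+\beta_2c_ek_2.
$$
This is negative for large $t$, because $c_ek_1\le-\kappa s_0/t$ while $\beta_2=O(t^{-3})$ by Lemma \ref{lem_star}. At $k=0$ the determinant is $\prod_f\ell_f>0$. By continuity it takes both signs on $(0,\infty)^\F$, so $T$ is not injective there.
\end{proof}

\section{Three counterexamples}\label{sec_examples}
We begin with interstices. In Thurston's construction of a tangency packing, one glues the spherical triangles with sides $r_i+r_j$ along a triangulation, and the total geodesic curvatures are again $\alpha_i\cos r_i$.

\begin{proposition}
Tangency packings of four disks on the tetrahedral triangulation, with radii less than $\frac\pi2$, are not determined by their total geodesic curvatures.
\end{proposition}

\begin{proof}
The radii range over the convex open set where $0<r_i<\frac\pi2$ and $r_i+r_j+r_l<\pi$. The angle $\alpha$ at the center $i$ of the triangle $ijl$ satisfies
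$$
\tan^2\frac\alpha2=\frac{\sin r_j\sin r_l}{\sin r_i\sin(r_i+r_j+r_l)}.
$$
Suppose that all radii equal $r\in(0,\frac\pi3)$, so that $\sin\frac\alpha2=\frac1{2\cos r}$. The matrix $(\pa T_i/\pa r_j)$ then has diagonal entries $P$ and off-diagonal entries $Q$, where
$$
P=-3\alpha\sin r-\tfrac32\sin\alpha\cos r\,(\cot r+\cot3r),\qquad Q=\sin\alpha\cos r\,(\cot r-\cot3r).
$$
Its determinant is $(P+3Q)(P-Q)^3$. The first factor is the derivative in $r$ of $3\alpha\cos r=3\frac{\alpha/2}{\sin(\alpha/2)}$, so it is positive. On the other hand,
$$
P-Q=-3\alpha\sin r-\tfrac12\sin\alpha\cos r\,(5\cot r+\cot3r).
$$
This tends to $-\infty$ as $r\to0$. It tends to $+\infty$ as $r\to\frac\pi3$, since $\sin\alpha$ is then of order $\sqrt{\sin3r}$. So the determinant takes both signs.
\end{proof}

\begin{remark}
For weights in $(0,\frac\pi2]$ there is a positive substitute. Fill each interstice with the disk orthogonal to the surrounding circles, and allow a cone point at its center. This truncates the corresponding vertex of $\G$ by new edges of weight $\frac\pi2$, and creates finite vertices with weights $(\theta_e,\frac\pi2,\frac\pi2)$. Theorem \ref{thm_main}\ref{item_unique} then applies, provided that the total geodesic curvatures of the new circles are prescribed as well.
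\end{remark}

\begin{proposition}
Uniqueness fails for ideal patterns if radii in $(0,\pi)$ are allowed.
\end{proposition}

\begin{proof}
Let $\G$ be a single loop on the sphere, with an ideal vertex and any weight. At $k_1=k_2=t$, the Jacobian determinant of $T:\R^2\to\R^2$ is $\beta_1(\beta_1+2tc_e)$ by \eqref{eq_dT}. It is positive at $t=0$. As $t\to-\infty$, we have $\beta_1=O(|t|^{-3})$, while $t^2c_e$ has a positive limit since $w_e=2$. So the determinant becomes negative.
\end{proof}

\begin{proposition}
There are two different Delaunay patterns with radii less than $\frac\pi2$ which have the same weighted graph, the same set of finite vertices and the same total geodesic curvatures.
\end{proposition}

\begin{proof}
Join the poles of the sphere by four meridians, each divided into $M$ edges, and number the faces cyclically. Let the north pole $v$ be the only finite vertex. Every edge has an ideal end, so all patterns are Delaunay. Take for $\Delta_v$ the kite with vertices
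$$
n_1=(\cos p,\sin p,0),\quad n_3=(\cos q,-\sin q,0),\quad n_2,n_4=(\cos s,0,\pm\sin s),
$$
where $p,q,s\in(0,\frac\pi2)$. We keep its side lengths fixed, that is, the numbers $\cos p\cos s$ and $\cos q\cos s$. We choose them so that $\cot p=7$ and $\cot q=1$ at $s=\frac\pi4$. Then $p,q$ are functions of $s$ on an interval, with $p'=-\cot p\tan s$ and $q'=-\cot q\tan s$. This fixes the weights at $v$. Give all other edges the weight $\frac\pi2$.

Put $x_v=(y,z,0)$, so that
$$
k_1=y\cos p+z\sin p,\qquad k_2=k_4=y\cos s,\qquad k_3=y\cos q-z\sin q.
$$
The set $U$ of triples $(s,y,z)$ where these are positive is open and connected. Distinct points of $U$ give distinct patterns, and $T_2=T_4$ on $U$ by symmetry. Expanding along the first column gives
$$
\det\frac{\pa(k_1,k_2,k_3)}{\pa(s,y,z)}=-\sin s\,\sin(p+q)\,\big(2y+z(\cot q-\cot p)\big).
$$
This has opposite signs at the points $(\frac\pi4,1,0)$ and $(\frac\pi4,2,1)$ of $U$.

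Each face has $2M-1$ ideal corners. So at $x_v=0$ we have $\ell_i=A_i(s)+(2M-1)\pi$, where $A_i(s)$ is the angle of the kite at $n_i$. Since $\ell_i$ is smooth in $(s,y,z)$,
$$
\frac{T_i(s,ty,tz)}{(2M-1)\pi t}\ \longrightarrow\ \Big(1+\frac{A_i(s)}{(2M-1)\pi}\Big)k_i(s,y,z)\qquad(t\to0)
$$
locally in $C^1$. Take $M$ large and then $t$ small. The Jacobian determinant of $(T_1,T_2,T_3)$ then takes both signs on $U$, so this map is not injective.
\end{proof}

\end{document}
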